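\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, latexsym}

\def\CC{{\mathcal C}}
\def\BB{{\mathcal B}}
\def\ZZ{{\mathcal Z}}
\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BC{{\mathbb C}}
\def\1{{\mathbf 1}}
\def\ot{\otimes}
\def\g{\gamma}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\vp{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rtr}{rtr}
\DeclareMathOperator{\ltr}{ltr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Finite Tensor Categories of Odd Dimension $pq$ and $pqr$}
\author{Claude}
\date{Autonomous unpublished manuscript}
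\begin{abstract}
Let $\CC$ be a finite tensor category over $\BC$ whose Frobenius--Perron dimension $n$ is an odd square-free integer. We show that the center of $\CC$ is ribbon. If $\CC$ is not semisimple, then each prime factor of $n$ occurs together with a second prime in the order of some eigenvalue of the normalized twist. We deduce that $\CC$ is semisimple when $n$ has at most three prime factors. In particular, every quasi-Hopf algebra of odd dimension $pq$ or $pqr$ is semisimple and group-theoretical. For any number of prime factors, a unimodular $\CC$ is semisimple if its unit is its only self-dual simple object.
\end{abstract}
\maketitle

\section{Introduction}
Andruskiewitsch asked whether every complex Hopf algebra of square-free dimension is semisimple \cite[Question 6.5]{And02}. The answer is positive in prime dimension \cite{Zhu94} and in dimension $2p$ \cite{Ng05}. Dimension $pq$ was treated for $q\le 2p+1$ in \cite{EG04} and for $q\le 4p+11$ in \cite{Ng08}. It has just been settled by Zhen, Liu and Yu \cite{ZLY}, by means of a congruence in the character ring. The question also has a positive answer for quasitriangular Hopf algebras \cite{BYZ}.

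On the semisimple side, the classification is known for tensor categories and not only for Hopf algebras. Integral fusion categories of dimension $pq$ or $pqr$, where $p,q,r$ are distinct primes, are group-theoretical \cite{EGO04}, \cite{ENO11}. Much less is known without semisimplicity. The arguments for Hopf algebras use the dual algebra $H^*$ and the eigenvalues of $S^2$, and neither is available for a finite tensor category. Etingof \cite{Et18} obtained partial results in prime dimension.

Our main result, Theorem \ref{main}, states that \emph{a finite tensor category over $\BC$ whose Frobenius--Perron dimension is a product of at most three distinct odd primes is semisimple}. No fiber functor, pivotal structure or braiding is assumed. Thus the group-theoretical fusion categories exhaust the finite tensor categories of odd dimension $pq$ and $pqr$. The theorem applies to all Hopf and quasi-Hopf algebras of these dimensions.

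The proof compares two statements about the orders of the normalized twists in the center. Both hold in any odd square-free dimension $n$. If the category is not semisimple, then each prime factor of $n$ occurs in such an order together with another prime (Theorem \ref{isolated}). If the category has no grading, then no prime occurs together with every prime factor of $n$ (Proposition \ref{apart}). These conclusions are incompatible for three primes. We do not settle the case of four or more primes, where Theorem \ref{real} gives a partial result. Nor do we treat even dimensions, where our construction of a ribbon structure does not apply.

Our main tool is the rotation operator that defines the higher Frobenius--Schur indicators. Its relation to the twist, and its use in congruences, go back to \cite{KSZ} and \cite{NS07} in the semisimple case; see \cite{KMN} for non-semisimple Hopf algebras. We also use Ocneanu's tube construction, modified traces \cite{GKP}, simple projective objects as in \cite{CW08} and \cite{GR20}, and formal codegrees \cite{Os09}. Lemmas \ref{orth} and \ref{order} are modeled on Osima's theorem on block idempotents and on Brauer's theory of blocks of defect one.

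\section{Notation and Preliminaries}
All categories are finite tensor categories over $\BC$, written as strict. We refer to \cite{EGNO} for their basic properties. Let $d(X)$ be the Frobenius--Perron dimension of $X\in\CC$, and $P(V)$ the projective cover of a simple object $V$. Sums over $V$ run over the simple objects. The \emph{dimension} of $\CC$ is $n=\sum_V d(V)d(P(V))$. If $\CC$ is faithfully graded by a group $G$, then its trivial component has dimension $n/|G|$. If that component is semisimple, then $\1$ is projective and $\CC$ is semisimple.

We write $\Gr(\CC)$ for the Grothendieck ring, and $K(\CC)$ for the $\Gr(\CC)$-bimodule with $\BZ$-basis $\{P(V)\}$. In any representation of $\Gr(\CC)$, the eigenvalues of $[X]$ have absolute value at most $d(X)$.

\begin{lemma}\label{grading}
Let $\vp:\Gr(\CC)\to\BC$ be a ring homomorphism, and let $V\mapsto V'$ be a permutation of the simple objects which preserves $d$. If
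$$
\Big|\sum_V\vp(P(V))\vp(V')\Big|\ge n,
$$
then $V\mapsto\vp(V)/d(V)$ defines a grading of $\CC$ by a group of roots of unity.
\end{lemma}
\begin{proof}
We must have $|\vp(X)|=d(X)$ for $X=V$ and $X=P(V)$, and hence also for $X=V\ot W$ with $V,W$ simple. By the case of equality in the triangle inequality, $\vp/d$ takes the value $\vp(X)/d(X)$ on every composition factor of such an $X$. So $\vp/d$ is constant on blocks and multiplicative.
\end{proof}

Suppose that $n$ is an odd integer. The lemma applies to each Galois conjugate $\vp$ of $d$. Since $\vp(V^*)=\vp(V)$, the grading takes values in $\{\pm1\}$. It is trivial because $n/2$ is not an algebraic integer. Hence $\CC$ is integral, and so it is the representation category of a quasi-Hopf algebra.

An integral category has a regular object $R=\bigoplus_V P(V)^{\oplus d(V)}$, with
$$
X\ot R\cong R^{\oplus d(X)}\cong R\ot X,\qquad \dim\Hom(R,X)=\dim\Hom(X,R)=d(X).
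$$
Consequently
$$
e=\frac1n[R]=\frac1n\sum_V d(P(V))[V]
$$
is an idempotent of $\Gr(\CC)\ot\BQ$, and $xe=ex=d(x)e$ for all $x$.

For a prime $s$, we denote by $\BZ_s$ the ring of $s$-adic integers.

\begin{lemma}\label{roots}
Let $k\subset\BC$ be a finitely generated field, and let $\zeta$ be a root of unity of order divisible by a prime $s$. For $i\ge1$, let $T_i$ be an operator on a finite-dimensional $k$-space $W_i$ such that $T_i^{s^i}$ has no eigenvalue other than $\zeta$. Then $\dim W_i\to0$ in $\BZ_s$.
\end{lemma}
\begin{proof}
The eigenvalues of $T_i$ are roots of unity of order divisible by $s^{i}$. So the degree of each irreducible factor of the characteristic polynomial is a multiple of $[k(\mu_{s^i}):k]$. The power of $s$ in this number is unbounded, as $k\cap\overline\BQ$ is a number field.
\end{proof}

We shall apply this lemma to operators built from finitely many fixed objects and natural transformations of an integral category. In terms of a quasi-Hopf algebra, these involve finitely many structure constants, so a suitable $k$ always exists.

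Every rigid category has right and left partial traces
\begin{align*}
\rtr_X&:\Hom(U\ot X,W\ot X^{**})\to\Hom(U,W),\\
\ltr_X&:\Hom(X\ot U,{}^{**}X\ot W)\to\Hom(U,W).
\end{align*}
In a ribbon category we identify $Y^{**}$ with $Y$ by the pivotal structure. We write $c$ for the braiding, $c^2$ for the double braiding and $\theta$ for the twist. Thus
$$
\theta_Y=\rtr_Y(c_{Y,Y})=\ltr_Y(c_{Y,Y}),\qquad \theta_{U\ot Y}=c^2(\theta_U\ot\theta_Y).
$$
The eigenvalues of $\theta$ are roots of unity \cite{Et02}. The annular braid
$$
A_N=(1_U\ot c_{Y,Y^{\ot(N-1)}})\big(c^2_{U,Y}(1_U\ot\theta_Y)\ot1\big)
$$
on $U\ot Y^{\ot N}$ rotates the $N$ strands $Y$ one step around $U$. Therefore
\begin{equation}\label{braid}
A_N^N=\theta_{U\ot Y^{\ot N}}(\theta_U^{-1}\ot1).
\end{equation}

Let $\ZZ$ be the center of $\CC$, with half-braidings $c_{Y,X}:Y\ot X\to X\ot Y$ for $Y\in\ZZ$ and $X\in\CC$. It has dimension $n^2$. We omit the forgetful functor from the notation; it preserves projective objects. If $\CC$ is integral, we write $D$ for the regular object of $\ZZ$. Then $D\cong R^{\oplus n}$ in $\CC$. We need the following known results.

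\begin{theorem}\label{known}
Suppose that $\ZZ$ is equipped with a ribbon structure.
\begin{enumerate}
\item[(i)] {\rm(\cite{Sh23a}, \cite{Sh23b})} There are an invertible object $\g\in\CC$ and a natural isomorphism $j_X:X\ot\g\to\g\ot X^{**}$ such that
$$
j_{X\ot X'}=(j_X\ot1)(1\ot j_{X'}),\qquad j_Y=c_{Y,\g}\quad(Y\in\ZZ).
$$
If $\CC$ is unimodular, then $\g\ot\g\cong\1$.
\item[(ii)] {\rm(\cite{ENO04}, \cite{Sh17a}, \cite{Sh19}; see also \cite{GR20})} The open Hopf links $z_Y=\rtr_Y(c^2_{-,Y})$ define an injective ring homomorphism $\Gr(\ZZ)\to\End(\id_\ZZ)$. \qed
\end{enumerate}
\end{theorem}

\section{Braided categories of odd dimension}
We first show that the hypothesis of Theorem \ref{known} can always be met in odd dimension.

\begin{proposition}\label{ribbon}
A braided finite tensor category $\BB$ whose dimension $b$ is an odd integer has a ribbon structure.
\end{proposition}
\begin{proof}
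Let $\tilde\BB$ be the ribbon extension of $\BB$ (cf. \cite{RT90}). Its objects are the pairs $(V,\theta)$, where $\theta\in\End(V)$ is a square root of the Casimir automorphism of $V$. The twist on a tensor product is $c^2(\theta\ot\theta)$. As an abelian category, $\tilde\BB$ consists of two copies of $\BB$, interchanged by the invertible object $\sigma=(\1,-1)$.

The ring $G=\Gr(\tilde\BB)\ot\BZ_2$ is commutative. Its radical contains $1-\sigma$, and $G/(1-\sigma)=\Gr(\BB)\ot\BZ_2$. So the idempotent $e$ of $\BB$ has a unique idempotent lift $\ve\in G$. By Nakayama's lemma, $G\ve=\BZ_2[\sigma]\ve$.

Let $X\in\tilde\BB$ lie over the regular object of $\BB$. Then $[X]$ is congruent to $\ve$ modulo the radical. Hence $X^{\ot2^i}$ converges in $K(\tilde\BB)\ot\BZ_2$ to an element $x=\ve x$ whose image in $G$ is $\ve$. Write $\langle-,-\rangle$ for the pairing $\dim\Hom$. By \eqref{braid} with $U=\1$, the space $\Hom(X^{\ot N},\sigma)$ carries an operator whose $N$th power is $-1$. Lemma \ref{roots} gives $\langle x,\sigma\rangle=0$. Therefore
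$$
\langle x,\1\rangle=\langle x,\1\oplus\sigma\rangle=\lim_i b^{2^i-1}=1/b .
$$
It follows that $x$ and $\sigma x$ are linearly independent. For $y\in G$ we can thus write uniquely $yx=(u(y)+v(y)\sigma)x$ with $u(y),v(y)\in\BZ_2$. The map $\vp=u-v$ is a ring homomorphism with $\vp(\sigma)=-1$ and $\vp(\ve)=1$.

The coefficient of $P(V)$ in $x$ is $\langle V^*x,\1\rangle=u(V^*)/b$. Applying $\vp$, and combining the terms of $V$ and $\sigma\ot V$, we obtain
$$
\sum_{V\in\tilde\BB}\vp(P(V))\vp(V^*)=2b .
$$
The values of $\vp$ on $\Gr(\tilde\BB)$ generate a number field, which we embed in $\BC$. By Lemma \ref{grading}, $\vp/d$ grades $\tilde\BB$ by roots of unity of $\BQ_2$, that is, by $\{\pm1\}$. Since $\sigma$ is odd, the even component is a ribbon category which is braided equivalent to $\BB$.
\end{proof}

\section{Indicators and the twist of the center}
From now on $\CC$ has odd integer dimension $n$. We fix a ribbon structure on $\ZZ$ and a pair $(\g,j)$ as in Theorem \ref{known}. The goal of this section is Theorem \ref{isolated}. To reach it, we express two traces of the powers of the twist as traces of rotations.

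Define
$$
\rho_X:\Hom(V\ot X,\g)\to\Hom(X\ot V,\g),\qquad \rho_X(u)=\rtr_X\big(j_X(1_X\ot u)\big).
$$
This map is natural in $V$ and $X$, and $\rho_{X\ot X'}=\rho_X\rho_{X'}$. By Yoneda's lemma, the full rotation $\rho_X$ of $\Hom(X,\g)$ is a scalar $\kappa$ independent of $X$. Taking $X=\g$ shows that $\kappa\ne0$. For $Y\in\ZZ$, the naturality of the half-braiding gives
\begin{equation}\label{central}
\rho_Y(u)=u\,c_{Y,V}(\theta_Y\ot1).
\end{equation}
To a morphism $f:V\ot X\to X\ot V$ we attach the operator
$$
E_f(u)=\rtr_X\big(j_X(1_X\ot u)f\big)\qquad\text{on }\Hom(V,\g).
$$

Let $L:\CC\to\ZZ$ be the functor with $\Hom_\ZZ(L(X),Y)=\Hom_\CC(X,\g\ot Y)$. It preserves projective objects, and
$$
L(R)\cong D,\qquad d(L(X))=n\,d(X),\qquad L(X\ot Y)\cong L(X)\ot Y\quad(Y\in\ZZ).
$$
A morphism $f:V\ot X'\to X\ot V$ defines $[f]:L(X')\to L(X)$ by
\begin{equation}\label{tube}
v\circ[f]=\ltr_V\big((j_{{}^{**}V}^{-1}\ot1)(1\ot c_{Y,V})(v\ot1)f\big),\qquad v:X\to\g\ot Y .
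\end{equation}
The object underlying $L(X)$ is the coend $\int^V V^*\ot\g^{-1}\ot X\ot V$ (see \cite{Sh17a}). If $X'$ is projective, then $\Hom(X',-)$ preserves this coend. In that case $f\mapsto[f]$ is an isomorphism
\begin{equation}\label{coend}
\int^V\Hom(V\ot X',X\ot V)\cong\Hom_\ZZ(L(X'),L(X)).
\end{equation}
For $g:W\ot X''\to X'\ot W$, put $f*g=(f\ot1)(1\ot g)$. Then $[f][g]=[f*g]$.

\begin{lemma}\label{rules}
Let $X\in\CC$ and $Y\in\ZZ$.
\begin{enumerate}
\item[(i)] There is a multiple $\vt$ of $\theta$ by a root of unity, independent of $X$, such that $\vt_{L(X)}=[\id_{X\ot X}]$. In particular, $\vt_{L(\1)}=1$.
\item[(ii)] $z_Y$ acts on $L(X)$ as $[c_{Y,X}]$.
\item[(iii)] For $f:V\ot X\to X\ot V$, we have $[f]\ot1_Y=[(1\ot c_{Y,V}^{-1})(f\ot1)]$. Moreover, $c^2(1\ot\theta_Y)=[c_{Y,X}\ot1_Y]$ on $L(X)\ot Y$.
\item[(iv)] For $h:V\ot X\ot Y\to X\ot Y\ot V$, put $h'=\rtr_Y((1\ot c_{Y,V})h)$. Then $\rtr_Y[h]=[h']$ and $E_h=E_{h'}$.
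\end{enumerate}
\end{lemma}
\begin{proof}
(i) By naturality in $X$, it suffices to evaluate \eqref{tube} for $V=X=\g\ot Y$ and $v=\id$. The trace over $\g$ contributes a nonzero scalar. The trace over $Y$ contributes $\ltr_Y(c_{Y,Y})=\theta_Y$, because the two crossings of $Y$ over $\g$ cancel. The case $X=\1$ shows that the inverse of the scalar is an eigenvalue of $\theta$.

(ii) For $v:X\to\g\ot U$ with $U\in\ZZ$, we have $(v\ot1)c_{Y,X}=c_{Y,\g\ot U}(1\ot v)$. The crossings over $\g$ in \eqref{tube} cancel again, leaving the open Hopf link on $U$.

(iii) The first formula follows from \eqref{tube} and $c_{U\ot Y,V}=(c_{U,V}\ot1)(1\ot c_{Y,V})$. Together with (i), it gives
$$
(\vt_{L(X)}\ot1)[c_{Y,X}\ot1]=[\id_{X\ot Y\ot X\ot Y}]=\vt_{L(X)\ot Y},
$$
which is the second formula.

(iv) We have $v\circ\rtr_Y[h]=\rtr_Y((v\ot1)\circ[h])$. Exchanging $\rtr_Y$ and $\ltr_V$ turns this into $v\circ[h']$. Finally, $E_h=E_{h'}$ because $j_Y(1\ot u)=(u\ot1)c_{Y,V}$ for $u:V\to\g$.
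\end{proof}

We call $\vt$ the \emph{normalized twist}. The identity of $X\ot X'\ot X$ gives a morphism $L(X'\ot X)\to L(X\ot X')$. Its composite with the analogous morphism in the other direction is $\vt$. Hence
\begin{equation}\label{cyc}
L(X\ot X')\cong L(X'\ot X).
\end{equation}

\begin{lemma}\label{trace}
There are linear maps $t:\End(P)\to\BC$, for $P\in\ZZ$ projective, with the following properties.
\begin{enumerate}
\item[(i)] $t(ab)=t(ba)$ for morphisms $a:P\to P'$ and $b:P'\to P$ of projective objects.
\item[(ii)] $t(a)=t(\rtr_Y a)$ for $Y\in\ZZ$ and $a\in\End(P\ot Y)$.
\item[(iii)] $t([f])=\Tr(E_f)$ for $f:V\ot X\to X\ot V$ with $X$ projective.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\Tr(E_f)$ is dinatural in $V$, by the cyclicity of the ordinary trace. So (iii) defines $t$ on $\End(L(X))$, by \eqref{coend}.

Let $f:V\ot X'\to X\ot V$ and $g:W\ot X\to X'\ot W$. Denote their mates by
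$$
\tilde f:V\to X\ot V\ot X'^*,\qquad \tilde g:W\to X'\ot W\ot X^* .
$$
For $u:V\ot W\to\g$, put $w=u(1_V\ot\ev_{X'}\ot1_W\ot\ev_X)$. Then $E_{f*g}(u)=\rho_X(w)(\tilde f\ot\tilde g)$. The same formula for $g*f$, and the naturality of $\rho$, give
\begin{align*}
E_{g*f}(\rho_Wu)&=\rho_{X'}\rho_{W\ot X^*\ot X}(w)\,(\tilde g\ot\tilde f)\\
&=\rho_{X'\ot W\ot X^*}(\rho_Xw)\,(\tilde g\ot\tilde f)=\rho_W(E_{f*g}u).
\end{align*}
As $\rho_W$ is invertible, (i) holds for the objects $L(X)$ with $X$ projective. For these objects, (ii) is Lemma \ref{rules}(iv). Every projective object of $\ZZ$ is a direct summand of such an $L(X)$, and $t$ extends to direct summands by (i).
\end{proof}

We abbreviate $t(\id_P)$ to $t(P)$. For an endomorphism $a$ of $U\in\ZZ$ with generalized eigenobjects $U_\lambda$, put $d(a)=\sum_\lambda\lambda\,d(U_\lambda)$.

\begin{lemma}\label{stein}
There is a simple projective object $Q\in\ZZ$ with $\theta_Q=\kappa$ such that
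$$
\Tr(E_{f*c_{Q,X}})=\frac1n\,d([f])
$$
for all $X\in\CC$ and $f:V\ot X\to X\ot V$.
\end{lemma}
\begin{proof}
By Theorem \ref{known}(ii), $\omega=z_D/n^2$ is a nonzero idempotent with $z_Y\omega=d(Y)\omega$ for all $Y$. Among the simple objects on which $\omega=1$, choose $Q$ with $d(Q)$ minimal. Its identity factors through $Q\ot D\ot D^*$, so $Q$ is projective.

By Lemma \ref{rules}(iii), the endomorphism $([f]\ot1)c^2(1\ot\theta_Q)$ of $L(X\ot Q)$ is $[h]$, where
$$
h=\big((1\ot c_{Q,V}^{-1})(f\ot1)\big)*(c_{Q,X}\ot1).
$$
In the notation of Lemma \ref{rules}(iv), $h'=\theta_Q\cdot(f*c_{Q,X})$. Since $X\ot Q$ is projective, Lemma \ref{trace} gives
$$
\Tr(E_{f*c_{Q,X}})=t\big(([f]\ot1_Q)c^2\big)=t\big((1_Q\ot[f])c^2\big)=t(Q)\,d([f]).
$$
For the last equality, filter $L(X)$ so that $[f]$ acts by scalars on the quotients. Partial traces are additive along the filtration, and $z_Y$ acts on $Q$ as $d(Y)$.

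Now take $X=\1$ and $f=\id_V$, so that the left side is $\dim\Hom(V\ot Q,\g)$. For $V=\1$, we find that $k=n\,t(Q)$ equals $\dim\Hom(Q,\g)$. For $V=R$, Lemma \ref{rules}(ii) gives $[\id_R]=z_D/n=n\omega$, whence
$$
d(Q)=k\,d(\omega L(\1)).
$$
The minimality of $d(Q)$ forces $k=1$. Finally, \eqref{central} with $V=\1$ gives $\theta_Q=\kappa$.
\end{proof}

For $N\ge1$ and $X\in\CC$ projective, define
$$
\nu_N(X)=t(\vt_{L(X)}^N),\qquad g_N(X)=\frac1n\,d(\vt_{L(X)}^N),
$$
and extend these linearly to $K(\CC)\ot\BC$. We write $U_\zeta$ for the generalized $\zeta$-eigenobject of $\vt_U$. Let $M$ be a common multiple of $n$ and the orders of all the eigenvalues of $\vt$. Let $\overline\BZ$ be the ring of algebraic integers.

\begin{lemma}\label{ind}
Let $x\in K(\CC)\ot\overline\BZ$.
\begin{enumerate}
\item[(i)] $\nu_1(X)=\kappa\dim\Hom(X,\g)$ for $X$ projective, and $g_1(R)=d(Q)$.
\item[(ii)] $\nu_N(x)$ and $g_N(x)$ lie in $\overline\BZ$, and for every prime $\ell$,
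$$
\nu_{N\ell}(x)^\ell\equiv\nu_N(x^\ell),\qquad g_{N\ell}(x)^\ell\equiv g_N(x^\ell)\pmod\ell .
$$
\item[(iii)] If $x^2=ax$ with $0\ne a\in\overline\BZ$, then $\nu_N(x)=\sum_\zeta\zeta^N\,t(L(x)_\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\vt^N_{L(X)}=[\id]$ with $V=X^{\ot N}$. So $\nu_N(X)$ and $g_N(X)$ are the traces of the operator
$$
E(u)=\rho_X\big(u(1\ot c_{Y,X})\big)\qquad\text{on }\Hom(X^{\ot N}\ot Y,\g),
$$
for $Y=\1$ and $Y=Q$ respectively. The $\ell$th power of the operator for $(X,N\ell)$ is the operator for $(X^{\ot\ell},N)$. By \eqref{central}, $E^N=\kappa\theta_Y^{-1}$, which is a root of unity. This proves (i), and also (ii) for objects. In general,
$$
\Big(\sum_i a_iX_i\Big)^\ell\equiv\sum_i a_i^\ell X_i^{\ell}
$$
modulo $\ell$ and commutators, and both functions vanish on commutators by \eqref{cyc}.

For (iii), fix $N$. The Jordan decomposition of $\vt$ gives a polynomial $p$ with $\nu_{N'}(x)=p(N')$ for $N'\equiv N\pmod M$, and $p(0)=\sum_\zeta\zeta^Nt(L(x)_\zeta)$. By (ii), the coefficients of $p$ lie in a number field $F$, which we may take to contain $a$ and $\mu_M$. Let $\ell$ be a large prime that splits completely in $F$. Modulo a prime above $\ell$, we have
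$$
p(0)\equiv p(N\ell)\equiv\nu_{N\ell}(x)^\ell\equiv a^{\ell-1}\nu_N(x)\equiv\nu_N(x).
$$
There are infinitely many such $\ell$, so $\nu_N(x)=p(0)$.
\end{proof}

Since $R^\ell=n^{\ell-1}R$, we obtain the following.

\begin{corollary}\label{frob}
If a prime $s$ divides both $n$ and $N$, then $\nu_N(R)$ and $g_N(R)$ lie in every prime ideal of $\overline\BZ$ above $s$. \qed
\end{corollary}

\begin{theorem}\label{isolated}
Suppose that $n$ is odd and square-free, and that $\CC$ is not semisimple. For each prime $r\mid n$, some eigenvalue of $\vt$ has order divisible by $r$ and by another prime.
\end{theorem}
\begin{proof}
Assume that this fails for $r$. Then $D=D'\oplus\bigoplus_\xi D_\xi$, where $\xi$ runs over the nontrivial roots of unity of $r$-power order, and the eigenvalues of $\vt$ on $D'$ have order prime to $r$. Write $M=r^aM'$ with $r\nmid M'$. We claim that
\begin{equation}\label{vanish}
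t(D_\xi)=0\quad\text{for all }\xi .
\end{equation}

Suppose first that $\ZZ$ has a projective object $Y$ with $r\nmid d(Y)$, and let $N=r^i$. Let $V\in\ZZ$ be simple, and let $\zeta$ be such that $\vt_V/\zeta$ has order divisible by $r$. By \eqref{braid} and Lemma \ref{roots}, $\dim\Hom(D_\zeta\ot Y^{\ot N},V)\to0$ in $\BZ_r$. Taking the $\xi$-component of $D\ot Y^{\ot N}\cong D^{\oplus d(Y)^N}$, we find
$$
d(Y)^ND_\xi-D_\xi\ot Y^{\ot N}\to0\quad\text{in }K(\ZZ)\ot\BZ_r .
$$
The categorical dimension of $Y$ is zero, since otherwise $\1$ would be a summand of the projective object $Y\ot Y^*$. Hence $t(D_\xi\ot Y^{\ot N})=0$. So $t(D_\xi)$ is divisible by all powers of $r$ in the finitely generated free abelian group $t(K(\ZZ))\subset\BC$. This gives \eqref{vanish}.

Suppose next that $r\mid d(Y)$ for every projective $Y\in\ZZ$. By Fourier inversion,
$$
d(D_\xi)=\frac{n}{r^a}\sum_{i=1}^{r^a}\xi^{-iM'}g_{iM'}(R).
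$$
Corollary \ref{frob} shows that $s^2\mid d(D_\xi)$ for each prime $s$ dividing $n/r$. Therefore $d(D_\xi)=m_\xi n^2/r$ for some integers $m_\xi\ge0$. As $\vt_{L(\1)}=1$, we have $D'\ne0$, and so $\sum m_\xi<r$. By Lemma \ref{ind}(i),
\begin{equation}\label{gauss}
n\,d(Q)=d(\vt_{D'})+\frac{n^2}{r}\sum_\xi m_\xi\xi .
\end{equation}
Thus $\sum m_\xi\xi$ lies in $\BQ(\mu_{r^a})\cap\BQ(\mu_{M'})=\BQ$. Considering the cyclotomic polynomial $\Phi_{r^a}$, we see that $m_\xi$ depends only on the coset $\xi\mu_r$. Since $\sum m_\xi<r$, there are two possibilities. Either all $m_\xi$ vanish, or $m_\xi$ is $1$ on $\mu_r\setminus\{1\}$ and $0$ elsewhere. In the second case $d(D')=n^2/r$ and $\sum m_\xi\xi=-1$. The right side of \eqref{gauss} then has real part at most $0$, which is impossible. Hence all $D_\xi$ are zero, and \eqref{vanish} holds again.

Now choose $N\equiv0\pmod r$ with $N\equiv1\pmod{M'}$. By \eqref{vanish} and Lemma \ref{ind}, $\nu_N(R)=\nu_1(R)=\kappa$. As $\kappa$ is a root of unity, this contradicts Corollary \ref{frob}.
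\end{proof}

\section{Tensor categories of dimension $pq$ and $pqr$}
We now obtain an opposite restriction on $\vt$ from the Grothendieck ring, and derive the main theorem. Throughout, $n$ is odd and square-free, $\Gr=\Gr(\CC)$ and $K=K(\CC)$.

Let $x\mapsto\bar x$ be the natural map $K\to\Gr$, and let $I$ be its image. Note that $\bar xy=x\bar y$ for $x,y\in K$. Hence, after any extension of scalars, an idempotent $\ve\in I$ gives isomorphisms $\ve K\cong\ve\Gr$ and $K\ve\cong\Gr\ve$. We treat these as identifications.

Define $\tau:K\to\BZ$ by $\tau(X)=\dim\Hom(X,\g)$. The rotation $\rho$ shows that $\tau(xy)=\tau(yx)$ for $x\in K$ and $y\in\Gr$. This pairing is perfect. The basis dual to $\{P(V)\}$ consists of the simple objects $V^\sharp$ with $\g\ot(V^\sharp)^*\cong V$.

For $Y\in\ZZ$, put $\lambda_Y(X)=\dim\Hom_\ZZ(L(X),Y)$. This is a linear function on $K$, and on $\Gr$ if $Y$ is projective. It vanishes on commutators by \eqref{cyc}, and $\lambda_Y(e)=d(Y)/n$.

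\begin{lemma}\label{orth}
Let $Y\in\ZZ$ be indecomposable, and suppose that the eigenvalue of $\vt_Y$ has order divisible by a prime $s$. Let $\ve\in\Gr\ot\BZ_s$ be an idempotent. If $Y$ is projective, or if $\ve\in I\ot\BZ_s$, then $\lambda_Y(\ve)=0$.
\end{lemma}
\begin{proof}
Choose an object $X$ with $[X]\equiv\ve\pmod s$, projective in the second case. The classes of $X^{\ot s^i}$ converge to an idempotent congruent to $\ve$ modulo $s$, and hence conjugate to $\ve$. In the second case they converge in $K\ot\BZ_s$ as well. So $\lambda_Y(\ve)=\lim_i\lambda_Y(X^{\ot s^i})$.

The identity of $X^{\ot(N+1)}$, with $V=X$, defines an endomorphism of $L(X^{\ot N})$ whose $N$th power is $\vt$. Now apply Lemma \ref{roots} to the spaces $\Hom_\ZZ(L(X^{\ot s^i}),Y)$.
\end{proof}

In particular, if $e$ is $s$-integral, then no eigenvalue of $\vt$ has order divisible by $s$. This applies to every prime $s\nmid n$. We may therefore assume that $M$ and $n$ have the same prime factors.

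\begin{lemma}\label{order}
Let $r\mid n$ be a prime such that $e$ is not $r$-integral. Let $\ve\in\Gr\ot\BZ_r$ be a primitive idempotent with $d(\ve)=1$. Then $\ve\in I\ot\BZ_r$. Moreover, $\Gr\ot\BQ$ has a simple direct factor $B\subset I\ot\BQ$, different from $\BQ e$, with the following property. For some prime $\mathfrak r\mid r$ of the center $F$ of $B$, the element $\ve-e$ is an idempotent of rank one in $B\ot_FF_{\mathfrak r}\cong M_m(F_{\mathfrak r})$.
\end{lemma}
\begin{proof}
The ring $\Lambda=\ve(\Gr\ot\BZ_r)\ve$ is local, with residue field $\BZ/r$. Some projective object $P$ has $r\nmid d(P)$. Then $\ve[P]\ve$ is a unit of $\Lambda$, so $\ve\in I\ot\BZ_r$. Hence $\tau(xy)$ is a perfect symmetric form on $\Lambda$.

Put $f=\ve-e$ and $\Lambda'=\Lambda f$, and let $\mathfrak n\subset\Lambda'$ be the kernel of $d$ on $\Lambda$. Since $r^2\nmid n$, we have $\Lambda\cap\BQ_re=r\BZ_re$. Thus $\Lambda'/\mathfrak n\cong\BZ/r$, and $\mathfrak n$ is the radical of the local ring $\Lambda'$. Also, $\mathfrak n=\Lambda\cap\BQ_r\Lambda'$ is the lattice dual to $\Lambda'$. It follows that
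$$
\{x\in\BQ_r\Lambda'\mid x\mathfrak n\subset\mathfrak n\}=\Lambda' .
$$
The right module $\BQ_r\Lambda'/\Lambda'$ has nonzero socle, so there is $x\notin\Lambda'$ with $x\mathfrak n\subset\Lambda'$. The right ideal $x\mathfrak n$ is not contained in $\mathfrak n$, and hence equals $\Lambda'$. So $x$ has an inverse $\pi$, and $\mathfrak n=\pi\Lambda'$. Every nonzero element of $\Lambda'$ is then a power of $\pi$ times a unit, and $\Lambda'=\BZ_r[\pi]$. We conclude that $fAf=\BQ_r\Lambda'$ is a field, where $A=\Gr\ot\BQ_r$.

Let $J$ be the radical of $A$. Then $fJf=0$. Since $\tau$ pairs $fA$ and $Af$ perfectly, we get $fJ=Jf=0$. Hence $f$ lies in a block of $A$ which is a matrix algebra over $fAf$. Let $B$ be the block of $\Gr\ot\BQ$ such that $B\ot\BQ_r$ contains this block. The blocks of $B\ot\overline\BQ$ are Galois conjugate, and one of them is simple. So $B$ is simple. As $f\in I\ot\BQ_r$, we have $B\subset I\ot\BQ$.
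\end{proof}

Let $\trd:B\to F$ be the reduced trace, extended by zero to the other blocks. It takes algebraic integer values on $\Gr$. Since $\tau$ is a nondegenerate trace on $B$, there is $a\in F^\times$ with $\tau=\Tr_{F/\BQ}(a^{-1}\trd)$ on $B$. Each embedding $F\subset\BC$ gives an $m$-dimensional irreducible representation $\vp$ of $\Gr$, with central idempotent $e_\vp$. Computing with dual bases in $M_m(\BC)$, we get
\begin{equation}\label{schur}
e_\vp=\frac1a\sum_V\trd(V^\sharp)[P(V)],\qquad \sum_V\vp(P(V))\vp(V^\sharp)=ma\cdot\id .
\end{equation}

\begin{proposition}\label{apart}
Suppose that $\CC$ has no nontrivial grading. For each prime $r\mid n$ there is a prime $s\mid n$, possibly equal to $r$, such that no eigenvalue of $\vt$ has order divisible by both $r$ and $s$.
\end{proposition}
\begin{proof}
If $e$ is $r$-integral, take $s=r$. Otherwise let $B$, $F$ and $a$ be as above.

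Suppose that $a/n$ is an algebraic integer. Then $|a|\ge n$ for some embedding of $F$. On the other hand, $ma$ is an eigenvalue of the class of an object of dimension $n$, by \eqref{schur}. So $m=1$. Since $\vp\ne d$, Lemma \ref{grading} gives a nontrivial grading, contrary to the hypothesis.

The element $a$ is an algebraic integer, being an eigenvalue of $\sum_V\trd(V^\sharp)[P(V)]$. Hence there are a prime $s\mid n$ and a prime $\mathfrak s\mid s$ of $F$ with $v_{\mathfrak s}(a)\le v_{\mathfrak s}(s)-1$. This implies that $1/a$ lies in the inverse different of $F_{\mathfrak s}/\BQ_s$. By \eqref{schur}, the identity element of $B\ot_FF_{\mathfrak s}$ is
$$
e_{\mathfrak s}=\sum_V\Tr_{F_{\mathfrak s}/\BQ_s}\big(\trd(V^\sharp)/a\big)[P(V)],
$$
so it belongs to $\Gr\ot\BZ_s$.

Assume that $P\in\ZZ$ is an indecomposable projective object on which the eigenvalue of $\vt$ has order divisible by $r$ and $s$. On $B$ we have $\lambda_P=\Tr_{F/\BQ}(b\trd)$ for some $b\in F$. Lemma \ref{orth}, applied to $e_{\mathfrak s}$ and to $\ve$, gives
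$$
\Tr_{F_{\mathfrak s}/\BQ_s}(b)=0,\qquad \Tr_{F_{\mathfrak r}/\BQ_r}(b)=-d(P)/n .
$$
Each left side is the sum of the images of $b$ under a nonempty set of embeddings of $F$, and each right side is rational. Average these equations over the Galois group of the normal closure of $F$. The first gives $\Tr_{F/\BQ}(b)=0$, and the second gives $\Tr_{F/\BQ}(b)\ne0$. So no such $P$ exists.
\end{proof}

\begin{theorem}\label{main}
A finite tensor category over $\BC$ whose dimension is a product of at most three distinct odd primes is semisimple.
\end{theorem}
\begin{proof}
Let $\CC$ be a counterexample of least dimension $n$. Then $n>1$. Also $\CC$ has no nontrivial grading, since the trivial component would be a smaller counterexample.

Form a graph on the prime factors of $n$, joining two distinct primes if their product divides the order of an eigenvalue of $\vt$. No other primes divide these orders. By Theorem \ref{isolated}, every vertex has a neighbor. As there are at most three vertices, some vertex $r$ is joined to all the others. This contradicts Proposition \ref{apart}.
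\end{proof}

Combining the theorem with \cite{EGO04} and \cite{ENO11}, we obtain the following.

\begin{corollary}
Let $p,q,r$ be distinct odd primes. Every finite tensor category over $\BC$ of dimension $pq$ or $pqr$ is a group-theoretical fusion category. In particular, every complex quasi-Hopf algebra of one of these dimensions is semisimple. \qed
\end{corollary}

\section{Dimensions with more prime factors}
An integral fusion category of odd dimension has no self-dual simple object other than $\1$ \cite{NS07}. We finish with a converse for unimodular categories of square-free dimension. For a representation $\vp$ of $\Gr(\CC)$, put $\vp^*(X)=\vp(X^*)^T$.

\begin{theorem}\label{real}
Let $\CC$ be a unimodular finite tensor category of odd square-free dimension which is not semisimple. Then $\Gr(\CC)$ has an irreducible representation $\vp\ne d$ such that $\vp^*\cong\vp$ and $\vp(I)\ne0$. Moreover, $\CC$ has a self-dual simple object other than $\1$.
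\end{theorem}
\begin{proof}
The group of invertible objects of $\CC$ has odd order. So $\g=\1$ by Theorem \ref{known}(i), and hence $\kappa=1$ and $\vt=\theta$. By unimodularity, the two adjoints of the forgetful functor are isomorphic \cite{Sh17b}, which gives $L(X^*)\cong L(X)^*$.

Since $\ZZ$ is ribbon, $h\mapsto t(h^*)$ has properties (i) and (ii) of Lemma \ref{trace} (cf. \cite{GKP}). Such a family of maps is determined by its value on $\id_Q$, because each projective $P$ is a summand of $Q\ot Q^*\ot P$. So it is a multiple of $t$. Evaluation at $\theta_D$ shows that it equals $t$. Therefore
\begin{equation}\label{dual}
\nu_N(x^*)=\nu_N(x).
\end{equation}

Let $r\mid n$ be a prime such that $e$ is not $r$-integral, and let $\vp$ and $a$ be as in \eqref{schur}. Choose a basis in which $\vp$ has entries in $\overline\BZ$. Let $f_\vp$ be the first diagonal matrix unit of its block. Then
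$$
x=af_\vp=\sum_V\vp(V^\sharp)_{11}P(V)
$$
lies in $K\ot\overline\BZ$, with $x^2=ax$ and $\nu_1(x)=1$. By Lemma \ref{ind}(iii), $\nu_N(x)$ depends only on $N$ modulo the odd number $M$.

Take a Galois number field containing $a$, $\nu_2(x)$ and $\mu_M$, and an automorphism $\sigma$ which squares $\mu_M$. By Chebotarev's theorem, infinitely many primes $\mathfrak l\mid\ell$ have Frobenius $\sigma$. For these, Lemma \ref{ind}(ii) gives
$$
\sigma(\nu_2(x))\equiv\nu_\ell(x)^\ell\equiv a^{\ell-1}\pmod{\mathfrak l}.
$$
Hence $\sigma(\nu_2(x))=\sigma(a)/a$, and so the algebraic integer $\nu_2(x)$ is a unit. Since $\nu_2(x)^2\equiv a\pmod2$, the number $a$ is prime to $2$. It follows that $e_\vp$ and all the numbers $\nu_N(f_\vp)$ are integral at the primes above $2$.

Identify $\overline\BQ_r$ with $\BC$, and let $\Phi$ be the set of representations given by the $\BQ_r$-embeddings of $F_{\mathfrak r}$. Then
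$$
\nu_N(\ve)=\nu_N(e)+\sum_{\vp\in\Phi}\nu_N(f_\vp).
$$
By Lemma \ref{ind}(iii), this equals $\sum_\zeta\zeta^Nt(L(\ve)_\zeta)$. Lemma \ref{orth}, applied to the simple objects of $\ZZ$, shows that $L(\ve)_\zeta=0$ when $r$ divides the order of $\zeta$. So $\nu_N(\ve)$ depends only on $N$ modulo the part of $M$ prime to $r$.

The set $\Phi$ is stable under $\vp\mapsto\vp^*$, because $\ve^*$ is conjugate to $\ve$. Suppose that this involution has no fixed point, for each $r$ as above. By \eqref{dual}, we then have $\nu_N(e)\equiv\nu_N(\ve)\pmod2$. Thus $\nu_N(e)$ modulo $2$ is unchanged when only the $r$-component of $N\in\BZ/M$ is changed. The same holds when $e$ is $r$-integral, since then $r$ divides the order of no eigenvalue of $\theta$. Changing one component at a time, we find
$$
\nu_M(e)\equiv\nu_1(e)=1/n\pmod2 .
$$
But $\nu_M(e)=t(D)/n$, and $n^2t(D)=t(D\ot D)=0$ because $\CC$ is not semisimple. This contradiction proves the first assertion.

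For the resulting $\vp$, let $\mathcal O$ be the ring of integers of a $2$-adic field containing the coefficients of $e_\vp$. Duality makes $\Gr\ot\mathcal O$ a permutation module for the group of order $2$. If $\1$ were the only self-dual simple object, this module would be the sum of one trivial module and a free module. It has the trivial summand $\mathcal Oe$. By the Krull--Schmidt theorem, the summand cut out by $e_\vp$ would then be free, and duality would have trace $0$ on it. However, an anti-involution of $M_m(\BC)$ has trace $\pm m$.
\end{proof}

\end{document}
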